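\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Short Proof of the Spectral Triple Theorem for the $B_2$-Irreducible Quantum Flag Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}

\begin{document}
\maketitle

\begin{abstract}
D\'iaz Garc\'ia, \'O Buachalla and Wagner determined the spectrum of the
Dolbeault--Dirac operator on the $B_2$-irreducible quantum flag manifold
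and deduced that it defines an equivariant, even, $0^+$-summable spectral triple.
A short proof of their theorem is given, including all eigenvalues and multiplicities.
A rescaled Laplacian is identified with a Casimir element by comparing the two on a few
small representations. The proof uses neither the relations of the coordinate algebra
nor an explicit expansion of the Casimir element.
\end{abstract}

\section{Introduction}

Quantum flag manifolds are a principal testing ground for combining Drinfeld--Jimbo
quantum groups with Connes' spectral triples, the model case being the standard
Podle\'s sphere \cite{DS}. Every irreducible quantum flag manifold carries the
de Rham complex of Heckenberger and Kolb \cite{HK1} and, by the work of
Kr\"ahmer \cite{Kr}, a Dirac operator with bounded commutators.
The hard axiom is the compactness of the resolvent. For quantum projective
spaces it was verified in \cite{DD,DOS}.

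The first results in rank two concern the quantization of
$\mathrm{SO}(5)/(\mathrm{SO}(2)\times\mathrm{SO}(3))$, which is also a Lagrangian Grassmannian.
Matassa \cite{Ma} proved that, for a suitable inner product, the square of a Dolbeault--Dirac
operator of the type introduced in \cite{KTS} agrees with a Casimir element up to terms in the
Levi factor, and he deduced that the resolvent is compact. His proof expands both sides
in quantum root vectors. D\'iaz Garc\'ia, \'O Buachalla and Wagner \cite{DOW} started from the
Bernstein--Gelfand--Gelfand description \cite{HK3} of the anti-holomorphic forms
and obtained a spectral triple together with its entire spectrum.
In degrees $0$ and $3$ they use Matassa's explicit Casimir element.
In degrees $1$ and $2$ they write the highest weight vectors as polynomials in the
generators of $\cO(\mathrm{SO}_q(5))$ and apply the Laplacians to them, which
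takes a long list of commutation relations.
Later work treats the zero forms of all quantum quadrics \cite{D} and the cohomology
of twisted Dolbeault complexes \cite{Ta}. We know of no other computation
of the spectrum in \cite{DOW}.

Here we reprove the main theorem of \cite{DOW}, for all $q\in(0,1)$ and all the
inner products allowed there. Everything follows from the identity
\begin{equation}\label{intro}
\kappa_{k-1}^{-1}\,d_{k-1}d_{k-1}^\dagger+\kappa_k^{-1}\,d_k^\dagger d_k=C,
\end{equation}
in which $d_k$ is the normalized differential on $(0,k)$-forms, $C$ is a Casimir element, and the
$\kappa_k$ are constants. This is a quantum version of the formulas of
Kostant \cite{Ko} and Parthasarathy \cite{Pa}, and its closest predecessor is the result
of \cite{Ma}. We prove it without expanding either side.
Each term on each side contains the generators $E_1$ and $F_1$ at most once.
The quadratic form of such an element on $(0,k)$-forms is described by at most four constants,
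which are the same in all representations, so it suffices to test \eqref{intro} on four
small representations per degree. On all but one of them, \eqref{intro} follows from the
previous degree by a dimension count, and the remaining one fixes $\kappa_k$.
Thus only three eigenvalues are computed directly, each on a highest weight vector.
Finding universal constants from examples is a familiar device in
spectral geometry, see \cite{Gi}.

Section~\ref{sec-pre} states the general facts on quantum groups that we use
and introduces $C$, which comes from the same four-dimensional module as the
Casimir element in \cite{Ma}. Section~\ref{sec-dc} recalls the Dolbeault complex and, following
\cite{DOW}, transfers it to highest weight vectors of the Levi factor.
Section~\ref{sec-br} counts these vectors by Weyl's character formula.
In Section~\ref{sec-D} we prove \eqref{intro}, read off the spectrum, and conclude with
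the main result, Theorem~\ref{main}. The routine arguments for equivariance and bounded commutators
are essentially those of \cite{DOW}. No result of \cite{DOW} or \cite{Ma} is assumed.
Two misprints in the former are noted in Remark~\ref{compare}.

\section{Preliminaries}\label{sec-pre}

We keep the conventions of \cite{DOW}. The simple roots of $\mathrm{so}(5)$ satisfy
$(\alpha_1,\alpha_1)=2$, $(\alpha_2,\alpha_2)=1$ and $(\alpha_1,\alpha_2)=-1$.
Weights are written in the basis of fundamental weights, so that $\alpha_1=(2,-2)$,
$\alpha_2=(-1,2)$, and the half-sum of the positive roots is $\rho=(1,1)$.
The \emph{level} of a weight $(n_1,n_2)$ is $n_1+n_2/2$.
Thus $\alpha_1$ has level $1$ and $\alpha_2$ has level $0$.

Fix $q\in(0,1)$ and put $q_1=q$, $q_2=q^{1/2}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$.
We will use the identities
\[
[3]_2=[2]_1+1,\qquad [4]_2=[2]_1[2]_2,\qquad [3]_1=[2]_1^2-1
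\]
without comment. The algebra $U=\mathcal{U}_q(\mathrm{so}(5))$ is generated by $E_i,F_i$ and
commuting invertible elements $K_i$, $i=1,2$, subject to
\begin{gather}
K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\quad K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\nonumber\\
E_1^2E_2-[2]_1E_1E_2E_1+E_2E_1^2=0,\label{S2}\\
E_2^3E_1-[3]_2E_2^2E_1E_2+[3]_2E_2E_1E_2^2-E_1E_2^3=0,\label{S3}
\end{gather}
and \eqref{S2}, \eqref{S3} with $F$ in place of $E$. It is a Hopf $*$-algebra with
\begin{gather*}
\Delta K_i=K_i\ot K_i,\quad \Delta E_i=E_i\ot K_i+1\ot E_i,\quad
\Delta F_i=F_i\ot1+K_i^{-1}\ot F_i,\\
K_i^*=K_i,\qquad E_1^*=q^{-1}F_1K_1,\qquad E_2^*=F_2K_2 .
\end{gather*}
The Levi factor $L$ is the Hopf $*$-subalgebra generated by $K_1^{\pm1},K_2^{\pm1},E_2,F_2$.
On a vector of weight $(n_1,n_2)$, the element $K_i$ acts by $q_i^{n_i}$ and $[E_i,F_i]$ acts by $[n_i]_i$.
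For a weight $\nu$, let $K_\nu$ be the operator multiplying vectors of weight $\nu'$ by $q^{(\nu,\nu')}$.
It is a monomial in $K_1^{\pm1},K_2^{\pm1}$ if $\nu$ lies in the root lattice.

We rely on the following three standard facts, for which \cite[Chapters 6--8 and 11]{KS} is a general reference.

\medskip\noindent
\emph{Highest weight modules.}
The finite-dimensional simple module $V^\mu$ of highest weight $\mu\in\N_0^2$ obeys
Weyl's character and dimension formulas. It has an inner product, unique up to a factor,
making it a $*$-representation. The only vectors killed by both $E_1$ and $E_2$ are the
multiples of the highest weight vector $v_\mu$. If $v\in V^\mu$ is non-zero, has weight $(n_1,n_2)$
and satisfies $E_2v=0$, then $Lv$ has the basis $v,F_2v,\dots,F_2^{n_2}v$, with $F_2^{n_2+1}v=0$ and
\begin{equation}\label{sl2}
E_2F_2^jv=[j]_2[n_2-j+1]_2\,F_2^{j-1}v .
\end{equation}
As an $L$-module, $V^\mu$ is a direct sum of such strings.

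\medskip\noindent
\emph{The Peter--Weyl theorem.}
The Hopf $*$-algebra $\cO=\cO(\mathrm{SO}_q(5))$ is spanned by the matrix coefficients of the
$V^\mu$ with $\mu\in\Gamma:=\N_0\times2\N_0$. It is a module algebra for commuting left and right
actions of $U$, written $Xa$ and $a\triangleleft X$. The Haar state $h$ gives an inner product
$\ip{a}{a'}=h(a^*a')$, for which left multiplication is a $*$-representation of $\cO$ by
bounded operators. The left action and $\pi_R(X)a=a\triangleleft S^{-1}(X)$ are
$*$-representations of $U$. Under the left action, $\cO$ is an orthogonal direct sum
containing $\dim V^\mu$ copies of $V^\mu$ for each $\mu\in\Gamma$.

\medskip\noindent
\emph{Central elements} \cite{Dr,Re}.
The universal $R$-matrix has the form $\cR=\Pi\sum_\beta\Theta_\beta$, where $\beta$ runs through
$\N_0\alpha_1+\N_0\alpha_2$. Here $\Pi$ multiplies a tensor product of vectors of weights $\nu,\nu'$
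by $q^{(\nu,\nu')}$, $\Theta_0=1\ot1$, and $\Theta_\beta\in U^+_\beta\ot U^-_{-\beta}$, the two factors being
spanned by the words of weight $\beta$ in the $E_i$ and of weight $-\beta$ in the $F_i$.
For $N=V^\nu$, the partial trace
\begin{equation}\label{trace}
(\mathrm{id}\ot\mathrm{Tr}_N)\big((1\ot K_{2\rho})\,\cR_{21}\cR\big)
\end{equation}
commutes with the action of $U$, and hence acts on each $V^\mu$ by a scalar.

\medskip
The proof takes place in the subspace
\[
\cQ:=L+LF_1E_1L\ \subset\ U,
\]
where products of subspaces denote linear spans. The algebra $L$ is spanned by the
monomials $E_2^iK_\gamma F_2^j$, and also by the monomials $F_2^jK_\gamma E_2^i$, with $\gamma$ in the root lattice.
Since $[F_1,E_2]=[E_1,F_2]=0$ and $[E_1,F_1]\in L$, it follows that
\begin{equation}\label{Q}
LF_1LE_1L\subset\cQ,\qquad LE_1LF_1L\subset\cQ .
\end{equation}
Write $\{n\}=q^n+q^{-n}$ and define, for $\mu=(m,2l)\in\Gamma$,
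\begin{equation}\label{Lambda}
\Lambda(\mu):=\frac{\{m+2l+2\}+\{m+1\}-\{2\}-\{1\}}{(q-q^{-1})^2}.
\end{equation}
Then $\Lambda(0)=0$, and $\Lambda(\mu)>0$ for $\mu\neq0$. From
$(q-q^{-1})^2[a]_1[b]_1=\{a+b\}-\{a-b\}$ we get
\begin{equation}\label{Lambda2}
\begin{aligned}
\Lambda(2n,2l)&=[n+l+2]_1[n+l]_1+[n+1]_1[n]_1,\\
\Lambda(2n+1,2l)&=[n+l+2]_1[n+l+1]_1+[n+2]_1[n]_1 .
\end{aligned}
\end{equation}

\begin{lem}\label{casimir}
There is an element $C\in\cQ$ acting on $V^\mu$ by $\Lambda(\mu)$ for all $\mu\in\Gamma$.
\end{lem}
\begin{proof}
In \eqref{trace}, take the spin module $N=V^{(0,1)}$. Its four weights are $\pm\frac12\alpha_1$ and
$\pm\frac12(\alpha_1+2\alpha_2)$. By the form of $\cR$, the trace is a finite sum of terms
$K_\nu fK_{\nu-\beta}\,e$ with $e\in U^+_\beta$ and $f\in U^-_{-\beta}$, where $\nu$ and $\nu-\beta$ are
weights of $N$. Such a term is a multiple of $fK_{2\nu-\beta}\,e\in U$.
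The weights of $N$ have level $\pm\frac12$, so $\beta$ has level $0$ or $1$. Accordingly the term lies in $L$ or
in $LF_1LE_1L$, and the trace belongs to $\cQ$.

The terms with $\beta\neq0$ kill $v_\mu$, and the others add up to $\sum_\nu q^{(2\rho,\nu)}K_{2\nu}$.
Hence the trace acts on $V^\mu$ by $\sum_\nu q^{(2\nu,\mu+\rho)}=\{m+1\}+\{m+2l+2\}$.
Subtract $\{2\}+\{1\}$ and divide by $(q-q^{-1})^2$.
\end{proof}

\section{Differential calculus}\label{sec-dc}

Consider the weights
\[
\lambda_0=(0,0),\qquad\lambda_1=(0,2),\qquad\lambda_2=(1,2),\qquad\lambda_3=(3,0),
\]
and note that $\lambda_k$ has level $k$. For a $U$-module $V$, let $W_k(V)$ be the space of
vectors of weight $\lambda_k$ that are killed by $E_2$, and abbreviate $W_k(\mu)=W_k(V^\mu)$.

The quantum flag manifold is the $*$-algebra $B=W_0(\cO)$ of $L$-invariants.
Its anti-holomorphic forms, as defined in \cite[Section~3]{DOW} after \cite{HK3}, are as follows.
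One has $\Omega^{(0,0)}=B$ and $\Omega^{(0,3)}=W_3(\cO)$. For $k=1,2$, the space $\Omega^{(0,k)}$ consists of the
columns $a$ with entries
\[
a_{-1}=[2]_2^{-2}F_2^2v,\qquad a_0=[2]_2^{-1}F_2v,\qquad a_1=v,\qquad\text{where } v\in W_k(\cO).
\]
Thus $E_2a_j=a_{j+1}$ and $F_2a_j=[2]_2a_{j-1}$, with $a_{\pm2}=0$.
The algebra $B$ acts on forms by left multiplication of the entries. With $X_j=E_2^{j+1}E_1$, the differentials are
\begin{gather*}
\db_0=\begin{pmatrix}X_{-1}\\X_0\\X_1\end{pmatrix},\qquad
\db_1=\frac1{[3]_2}\begin{pmatrix}-X_0&[2]_1X_{-1}&0\\-X_1&[2]_1X_0&0\\0&-X_1&[3]_2X_0\end{pmatrix},\\[4pt]
\db_2=\big(\tfrac1{[3]_2}X_1,\ -X_0,\ X_{-1}\big).
\end{gather*}

For completeness, we check that $\db_k$ maps $\Omega^{(0,k)}$ to $\Omega^{(0,k+1)}$. The weights are correct,
and \eqref{S3} gives $E_2X_1a_{-1}=[3]_2(X_1a_0-X_0a_1)$ for forms of degree $1$ or $2$. This shows that $E_2\db_2a=0$, and that
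the entries of $\db_1a$, like those of $\db_0a$, are of the form $u,E_2u,E_2^2u$. It remains to see that $F_2u=0$.
For $\db_0$ this holds because $F_2$ commutes with $E_1$, and for $\db_1$ because
$F_2X_0a_{-1}=[4]_2E_1a_{-1}=[2]_1F_2X_{-1}a_0$.

The inner product on $\Omega^{(0,\bullet)}=\bigoplus_k\Omega^{(0,k)}$ depends on arbitrary positive constants
$c_0$, $c_3$ and $c_{k,j}$. Different degrees are orthogonal, and
\[
\ip{a}{a'}_k=c_k^2\,h(a^*a')\quad(k=0,3),\qquad
\ip{a}{a'}_k=\sum_{j=-1}^1c_{k,j}\,h(a_j^*a'_j)\quad(k=1,2).
\]
For $k=1,2$ and $j=-1,0$, we have $\|a_{j+1}\|^2=\ip{a_j}{F_2K_2a_{j+1}}=q^{j+1}[2]_2\|a_j\|^2$. Hence
\[
\ip aa_k=c_k^2\|a_1\|^2,\qquad\text{where }\
c_k:=\Big(\frac{c_{k,-1}}{q[2]_2^2}+\frac{c_{k,0}}{q[2]_2}+c_{k,1}\Big)^{1/2}.
\]
In every degree, sending a form to $c_k$ times its last entry is therefore a unitary map
$\Omega^{(0,k)}\to W_k(\cO)$. It turns $\db_k$ into $\frac{c_{k+1}}{c_k}d_k$, where
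\begin{gather*}
d_0=E_2^2E_1,\qquad d_1=E_2E_1-\tfrac{1}{[2]_2[3]_2}E_2^2E_1F_2,\\
d_2=E_1-\tfrac1{[2]_2}E_2E_1F_2+\tfrac1{[2]_2^2[3]_2}E_2^2E_1F_2^2 .
\end{gather*}
These are elements of $U$. By the Peter--Weyl theorem, we are reduced to the maps
$d_k:W_k(\mu)\to W_{k+1}(\mu)$, $\mu\in\Gamma$, each of which occurs $\dim V^\mu$ times.

\begin{lem}\label{adjoint}
These maps satisfy $d_{k+1}d_k=0$. For every $\mu$, their adjoints are given by the following elements of $LF_1L$:
\begin{gather*}
d_0^\dagger=q^2\big(F_1F_2^2-F_2F_1F_2+\tfrac1{[3]_2}F_2^2F_1\big),\\
d_1^\dagger=\tfrac{q^2}{[3]_2}\big([2]_1F_1F_2-F_2F_1\big),\qquad d_2^\dagger=q^2F_1 .
\end{gather*}
\end{lem}
\begin{proof}
Define $d_k^\dagger$ by these formulas, and let $v\in W_k(\mu)$ and $w\in W_{k+1}(\mu)$. The vector $d_k^\dagger w$ has
weight $\lambda_k$, and it is killed by $E_2$. For $k=2$ this is clear. For $k=0,1$, it follows from the relations
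\begin{gather*}
E_2F_1F_2w=[2]_2F_1w,\qquad E_2F_2F_1w=[4]_2F_1w,\qquad E_2F_1F_2^2w=[2]_2F_1F_2w,\\
E_2F_2F_1F_2w=[2]_2(F_1F_2+F_2F_1)w,\qquad E_2F_2^2F_1w=[2]_2[3]_2F_2F_1w,
\end{gather*}
obtained by moving $E_2$ to the right. Thus $d_k^\dagger w\in W_k(\mu)$.

Next, $\ker E_2\perp\im F_2$ and $\ker F_2\perp\im E_2$. This gives
\begin{equation}\label{lead}
\ip{w}{d_kv}=t_k\ip{w}{E_2^{2-k}E_1v},\qquad t_0=t_2=1,\quad t_1=1-\tfrac1{[3]_2}=\tfrac{[2]_1}{[3]_2},
\end{equation}
where we use $F_2w=0$ for $k=2$, and $E_2^2E_1F_2v=F_2E_2^2E_1v+[2]_2E_2E_1v$ for $k=1$.
In all three cases $(E_2^{2-k}E_1)^*w=q^2F_1F_2^{2-k}w$, and $t_k$ times this vector equals $d_k^\dagger w$
modulo $\im F_2$. Hence $\ip{w}{d_kv}=\ip{d_k^\dagger w}{v}$.

Finally, by \eqref{S2}, the first entry of $[3]_2\db_1\db_0b$ is $E_1^2E_2b=0$ for $b\in B$, so $d_1d_0=0$.
Likewise $[3]_2d_1^\dagger d_2^\dagger w=q^4F_1^2F_2w=0$ for $w\in W_3(\mu)$, so $d_2d_1=0$.
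\end{proof}

The next lemma contains the only eigenvalues that we compute directly. Put
\begin{equation}\label{kappa}
\kappa_0=\frac{q^2[2]_2^2}{[3]_2},\qquad\kappa_1=\frac{q^2[2]_2}{[3]_2^2},\qquad\kappa_2=\frac{q^2}{[3]_2}.
\end{equation}

\begin{lem}\label{three}
Let $k\in\{0,1,2\}$, and let $w$ be a highest weight vector of $V^{\lambda_{k+1}}$ of norm $1$.
Then $\ip{w}{d_kd_k^\dagger w}=\kappa_k\Lambda(\lambda_{k+1})$.
\end{lem}
\begin{proof}
Since $E_1$ kills $F_2^jw$, we have $E_1F_2^iF_1F_2^jw=[n+j]_1F_2^{i+j}w$, where $n$ is the first coordinate
of $\lambda_{k+1}$. This gives the second column of the table below. The third follows from
\eqref{lead} and \eqref{sl2}, and the fourth from \eqref{Lambda2}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
k&E_1d_k^\dagger w&\ip{w}{d_kd_k^\dagger w}&\Lambda(\lambda_{k+1})\\ \hline
0&q^2([2]_1-1)F_2^2w&q^2[2]_2^2[3]_1/[3]_2&[3]_1\\
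1&q^2[3]_2^{-1}([2]_1^2-1)F_2w&q^2[2]_2[2]_1[3]_1/[3]_2^2&[2]_1[3]_1\\
2&q^2[3]_1w&q^2[3]_1&[3]_2[3]_1
\end{array}
\]
In each row, the quotient of the last two entries is $\kappa_k$.
\end{proof}

\section{Branching rules}\label{sec-br}

The dimensions of the spaces $W_k(\mu)$ are determined by characters, so they are the same as in the classical case
studied in \cite{Ts}. We derive them in a form adapted to the complex.
For $\mu=(m,2l)\in\Gamma\setminus\{0\}$, put
\[
r_0=1\ \text{ if $m$ is even},\qquad r_1=1\ \text{ if $m,l\ge1$},\qquad r_2=1\ \text{ if $m\ge3$ is odd},
\]
and $r_k=0$ in all other cases, including $k=-1$ and $k=3$.

\begin{prop}\label{branch}
If $\mu\neq0$, then $\dim W_k(\mu)=r_{k-1}+r_k$ for $k=0,\dots,3$.
\end{prop}
\begin{proof}
Record a weight $(n,2j)$ by the monomial $x^{n+j}y^j$, and let $\chi_j(y)=\sum_{i=-j}^jy^i$.
The $L$-string with highest weight $(n,2j)$ has character $x^{n+j}\chi_j(y)$.
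Write the character of $V^\mu$ as $\sum_{j\ge0}p_j(x)\chi_j(y)$. Then $\dim W_k(\mu)$ is the
coefficient of $x^k$ in $p_0$ for $k=0,3$, and in $p_1$ for $k=1,2$. Weyl's character formula reads
\[
(x+x^{-1}-y-y^{-1})\sum_{j\ge0}p_j(x)\chi_j(y)=\chi_{m+l+1}(x)\chi_l(y)-\chi_l(x)\chi_{m+l+1}(y).
\]
We have $(y+y^{-1})\chi_j=\chi_{j-1}+\chi_{j+1}$ with $\chi_{-1}:=-\chi_0$. Setting $p_{-1}:=-p_0$ and
comparing the coefficients of $\chi_j(y)$, we find
\[
(x+x^{-1})p_j-p_{j-1}-p_{j+1}=\delta_{j,l}\,\chi_{m+l+1}(x)-\delta_{j,m+l+1}\,\chi_l(x),\qquad j\ge0 .
\]
Multiply by $x^j$ and sum over $j$. The left side telescopes, leaving
$(1+x^{-1})p_0=\sum_{i=-m-1}^mx^i$. This determines $p_0$, and the equation for $j=0$ then determines $p_1$:
\[
p_0=\sum_{i=0}^mx^{m-2i},\qquad p_1=(1-\delta_{l,0})\chi_{m+1}(x)+\sum_{i=0}^{m-1}x^{m-1-2i}.
\]
The four coefficients in question are $r_0$, $r_0+r_1$, $r_1+r_2$ and $r_2$.
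\end{proof}

\section{Dolbeault--Dirac operator}\label{sec-D}

The key observation is that identities in $\cQ$ can be tested on small representations.

\begin{lem}\label{test}
Let $k\in\{0,1,2\}$ and $Z\in\cQ$. Suppose that $\ip{v}{Zv}=0$ for all $v\in W_k(\mu)$ whenever $\mu\in\Gamma$ has
level at most $k+1$. Then the same holds for every $\mu\in\Gamma$.
\end{lem}
\begin{proof}
Let $s\in\{0,2\}$ be the second coordinate of $\lambda_k$, and let $v\in W_k(\mu)$. By \eqref{sl2}, each $Y\in L$ satisfies
$Yv=\sum_{j=0}^sy_jF_2^jv$, with coefficients depending only on $Y$ and $k$.
Now $Z$ is a sum of elements $Y$ and $(E_1Y')^*E_1Y''$ with $Y,Y',Y''\in L$.
Since $E_1$ commutes with $F_2$ and vectors of different weights are orthogonal, we obtain
\begin{equation}\label{universal}
\ip{v}{Zv}=z\,\|v\|^2+\sum_{j=0}^sz_j\,\|F_2^jE_1v\|^2,
\end{equation}
with constants $z,z_j$ that depend neither on $\mu$ nor on $v$. We show that they vanish.

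Taking $\mu=\lambda_k$ and $v=v_\mu$ gives $z=0$. Next take the weight $\mu=(k+1-i,2i)$ of level $k+1$, where
$i=1$ if $k=0$, and $i\in\{0,1,2\}$ otherwise. By Proposition~\ref{branch}, there is a non-zero $v\in W_k(\mu)$.
It is not a multiple of $v_\mu$, so $E_1v\neq0$. For $k=0$, this gives $z_0=0$.
For $k=1,2$, the vector $E_1v$ has weight $(k+1,0)=\mu-i\alpha_2$ and is thus a non-zero multiple of $F_2^iv_\mu$.
Therefore $F_2^jE_1v\neq0$ exactly when $j\le i$. Using \eqref{universal} for $i=0,1,2$ in turn yields $z_0=z_1=z_2=0$.
\end{proof}

In what follows, $d_{-1}=d_3=0$, and terms containing these maps are omitted.

\begin{prop}\label{laplace}
For all $\mu\in\Gamma$ and $k=0,\dots,3$,
\begin{equation}\label{box}
\kappa_{k-1}^{-1}\,d_{k-1}d_{k-1}^\dagger+\kappa_k^{-1}\,d_k^\dagger d_k=\Lambda(\mu)\qquad\text{on }W_k(\mu).
\end{equation}
If $\mu\neq0$, then $\ker d_k=\im d_{k-1}$ in $W_k(\mu)$, and $d_k$ has rank $r_k$.
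\end{prop}
\begin{proof}
For $\mu=0$, both sides of \eqref{box} vanish. We treat all $\mu\neq0$ together, by induction on $k$. The element
\[
Z_k:=\kappa_{k-1}^{-1}\,d_{k-1}d_{k-1}^\dagger+\kappa_k^{-1}\,d_k^\dagger d_k-C
\]
belongs to $\cQ$ by \eqref{Q} and Lemmas~\ref{casimir} and~\ref{adjoint}. It acts on $W_k(\mu)$ as a self-adjoint
operator, which we must show to be zero.

Suppose first that $r_k=0$. If $k=0$, then $W_0(\mu)=0$. If $k>0$, then $d_{k-1}$ has rank
$r_{k-1}=\dim W_k(\mu)$ by induction and Proposition~\ref{branch}, so it maps onto $W_k(\mu)$.
Moreover $Z_kd_{k-1}=d_{k-1}Z_{k-1}=0$ on $W_{k-1}(\mu)$, because consecutive differentials compose to zero.
Hence $Z_k$ vanishes on $W_k(\mu)$. For $k=3$, this covers every $\mu$.

For $k\le2$, the only non-zero $\mu$ with $r_k=1$ and level $m+l\le k+1$ is $\mu=\lambda_{k+1}$.
For this weight $r_{k-1}=r_{k+1}=0$. Thus $d_{k-1}=0$, and $W_k(\mu)$ and $W_{k+1}(\mu)$ are lines.
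The scalars $d_k^\dagger d_k$ and $d_kd_k^\dagger$ then coincide, and they equal $\kappa_k\Lambda(\mu)$ by Lemma~\ref{three}.
So $Z_k$ vanishes on $W_k(\mu)$ for all $\mu$ of level at most $k+1$. By Lemma~\ref{test}, it does so for all $\mu$.

Since $\Lambda(\mu)>0$, equation \eqref{box} shows that $\ker d_k=\im d_{k-1}$. The rank of $d_k$ is therefore
$\dim W_k(\mu)-r_{k-1}=r_k$, which completes the induction.
\end{proof}

Let $\cH$ be the completion of $\Omega^{(0,\bullet)}$. Let $\db=\db_0\oplus\db_1\oplus\db_2$, extended by zero in degree $3$,
and let $\db^\dagger$ be its Hilbert space adjoint.

\begin{cor}\label{spec}
The operator $\db+\db^\dagger$ is defined and essentially self-adjoint on $\Omega^{(0,\bullet)}$. Its closure $D$ has
kernel $\C1$. The rest of its spectrum consists of the eigenvalues
\[
\pm\frac{c_{k+1}}{c_k}\sqrt{\kappa_k\Lambda(\mu)},
\]
with $\Lambda$ and $\kappa_k$ as in \eqref{Lambda2} and \eqref{kappa}, where $(k,\mu)$ runs through the following
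four families with $n,l\in\N_0$:
\[
\begin{array}{lll}
k=0,\quad&\mu=(2n,2l),&n+l\ge1,\\
k=1,&\mu=(2n+1,2l),\quad&l\ge1,\\
k=1,&\mu=(2n,2l),&n,l\ge1,\\
k=2,&\mu=(2n+1,2l),&n\ge1.
\end{array}
\]
For each sign, the pair $(k,\mu)$ contributes the multiplicity $\dim V^\mu$, namely
\begin{align*}
\dim V^{(2n,2l)}&=\tfrac13(2n+1)(2l+1)(n+l+1)(4n+2l+3),\\
\dim V^{(2n+1,2l)}&=\tfrac13(n+1)(2l+1)(2n+2l+3)(4n+2l+5).
\end{align*}
If several pairs give the same eigenvalue, their contributions add.
\end{cor}
\begin{proof}
By Section~\ref{sec-dc}, $\Omega^{(0,\bullet)}$ is an orthogonal sum of finite-dimensional $\db$-invariant blocks
$W(\mu)=\bigoplus_kW_k(\mu)$, each repeated $\dim V^\mu$ times. Hence $\db^\dagger$ is defined on $\Omega^{(0,\bullet)}$
and can be computed block by block. On $W(0)=\C1$, both operators vanish.

Let $\mu\neq0$. By Proposition~\ref{laplace}, $W_k(\mu)=\im d_{k-1}\oplus\im d_k^\dagger$ orthogonally.
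For each $k$ with $r_k=1$, choose a unit vector $u_k$ spanning $\im d_k^\dagger$.
Then $d_{k-1}^\dagger u_k=0$, so $d_k^\dagger d_ku_k=\kappa_k\Lambda(\mu)u_k$ by \eqref{box}.
The vectors $u_k$ and $u_k'=(\kappa_k\Lambda(\mu))^{-1/2}d_ku_k$ form an orthonormal basis of $W(\mu)$, and
\[
(\db+\db^\dagger)(u_k\pm u_k')=\pm\frac{c_{k+1}}{c_k}\sqrt{\kappa_k\Lambda(\mu)}\;(u_k\pm u_k').
\]
The pairs $(k,\mu)$ with $r_k=1$ are those listed, and Weyl's dimension formula gives $\dim V^\mu$.
A symmetric operator with an orthonormal basis of eigenvectors is essentially self-adjoint.
As $\Lambda(\mu)\to\infty$, the eigenvalues have no finite accumulation point, so they make up the whole spectrum.
\end{proof}

We can now prove the main theorem of \cite{DOW}.

\begin{thm}[{\cite[Theorem 16]{DOW}}]\label{main}
Let $\gamma$ act on $\Omega^{(0,k)}$ by $(-1)^k$. The operator $D$ is self-adjoint, with the spectrum and multiplicities of
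Corollary~\ref{spec}, and $(B,\cH,D,\gamma)$ is a $U^{\mathrm{cop}}$-equivariant, $0^+$-summable, even spectral triple. That is:
\begin{enumerate}
\item Left multiplication is a faithful $*$-representation of $B$ by bounded operators on $\cH$.
The self-adjoint involution $\gamma$ commutes with $B$ and anticommutes with $D$.
\item The commutator $[D,b]$ is bounded for every $b\in B$.
\item The operator $(1+|D|)^{-t}$ is of trace class for every $t>0$. In particular, $D$ has compact resolvent.
\item Applied entrywise, $\pi_R$ is a $*$-representation of $U$ on $\Omega^{(0,\bullet)}$ commuting with $D$, and
$\pi_R(X)(ba)=(\pi_R(X_{(2)})b)\,(\pi_R(X_{(1)})a)$ for $X\in U$, $b\in B$ and $a\in\Omega^{(0,\bullet)}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The representation is the restriction of a direct sum of copies of the left multiplication on $\cO$.
It is faithful because $b\cdot1=b$. Elements of $B$ preserve the degree, while $\db$ and $\db^\dagger$ change it by one.

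(2) For $b\in B$ and $u\in\cO$, we have $E_2(bu)=bE_2u$ and $E_1(bu)=(E_1b)(K_1u)+bE_1u$. With $Y=E_2^{j+1}$,
this gives, in Sweedler's notation,
\[
X_j(bu)-bX_ju=(Y_{(1)}E_1b)\,(Y_{(2)}K_1u).
\]
If $u$ is an entry of a form, then $Y_{(2)}K_1u$ is a linear combination of the entries of that form with
fixed coefficients, since $Y_{(2)}K_1\in L$. So $[\db,b]$ is given by a matrix of left multiplications by
elements of $\cO$, and is bounded. On $\Omega^{(0,\bullet)}$, the commutator $[\db^\dagger,b]$ agrees with the
adjoint of $-[\db,b^*]$, so it is bounded too. As $\Omega^{(0,\bullet)}$ is a $B$-invariant core for $D$, the claim follows.

(3) By \eqref{Lambda}, there is an $\epsilon>0$ such that $1+|D|\ge\epsilon\,q^{-(m+2l)/2}$ on $W(\mu)$ for all $\mu=(m,2l)$.
The copies of $W(\mu)$ have total dimension at most $6\dim V^\mu$, which is a polynomial in $m$ and $l$.
Hence the trace of $(1+|D|)^{-t}$ is finite.

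(4) The $*$-representation $\pi_R$ commutes with the left action. It therefore preserves each $\Omega^{(0,k)}$ and
commutes with $\db$, and, by taking adjoints, with $\db^\dagger$. The product formula holds because $\cO$ is a right
module algebra and $S^{-1}$ reverses the coproduct.
\end{proof}

\begin{rem}\label{compare}
The squares of the four families in Corollary~\ref{spec} are, in order, the numbers $c^0_{(2n,2l)}$,
$c^1_{(2n+1,2l)}$, $d^2_{(2n,2l)}$ and $d^3_{(2n+1,2l)}$ of \cite[Corollary~15]{DOW}, as one sees from $[3]_2-1=[2]_1$.
Two misprints in the 2021 preprint must be corrected for this comparison. First, $c^0_{(2n,2l)}$ is stated with
$[l+1]_1[l]_1$ in place of $[n+1]_1[n]_1$. The latter is what the proof of Proposition~12 there produces,
and the case $k=0$ of Lemma~\ref{three} rules out the former. Second, the inner products in degrees $0$ and $3$
are written there with factors $c_0$ and $c_3$, whereas the subsequent formulas require $c_0^2$ and $c_3^2$, as used here.
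\end{rem}

\end{document}
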